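# Cobordisms with homology orientations and functoriality of the generalised Khovanov complex

Claude

*Autonomous unpublished manuscript*

## Preface

A surface between two links induces a map between their Khovanov homology groups [Kh]. Jacobsson [Ja] and Bar-Natan [BN] showed that this map is an invariant of the surface up to a sign. The sign was later removed in several ways, among others by Clark, Morrison and Walker [CMW], Blanchet [Bl] and Sano [Sa].

Less is known about the odd homology of Ozsváth, Rasmussen and Szabó [ORS]. Putyra [P1, P2] built a generalised complex, depending on parameters $X,Y,Z$, which specialises to both theories, and proved that it is a tangle invariant. His thesis [P1] closes with the conjecture that cobordisms between tangles induce well-defined chain maps. Migdail and Wehrli [MW] proved this for links up to an invertible scalar, and Spyropoulos extended the result for the odd theory to tangles (see [SVZ, §1]). The existence of a genuinely functorial odd theory is recorded as unknown in [SVZ]. Migdail and Wehrli also showed that in $S^3\times I$ even functoriality up to a sign fails.

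In this paper we remove the scalar. We put $X=Z=1$ and $Y=\pi$, so that the ground ring is $\Bbbk=\mathbb Z[\pi]/(\pi^2-1)$. By [LP] no information is lost. The even theory is $\pi=1$ and the odd one is $\pi=-1$. Each cobordism is equipped with one of the two *homology orientations* of its branched double cover.

**Theorem A.** *The generalised Khovanov complex extends to a functor on the category of oriented tangles and cobordisms with homology orientations. The chain map $\mathrm{Kh}(F,\mu)$ is determined up to homotopy, with no scalar ambiguity, by the isotopy class of $(F,\mu)$, and*
$$\mathrm{Kh}(F,-\mu)=\pi\,\mathrm{Kh}(F,\mu).$$
*In particular, odd Khovanov homology is strictly functorial for link cobordisms in $\mathbb R^3\times I$ with homology orientations.*

The extra structure cannot be dropped (Proposition 5.1). Thus the conjecture is false when read literally, and true after this twofold extension of the category. Isotopies of links and concordances of knots have canonical homology orientations, so they induce maps with no choices at all. We also show that the failure in $S^3\times I$ disappears in the reduced theory, once the covering is remembered.

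**Theorem B.** *Reduced odd Khovanov homology is strictly functorial for cobordisms in $S^3\times I$ between nonempty oriented links, equipped with a branched double cover and its homology orientation. The sweep-around move acts as the deck transformation, namely by a sign depending only on the link and the quantum degree.*

Several ideas are borrowed. Homology orientations come from gauge theory [KM], and Scaduto [Sc] and Daemi [Da] used them to explain the edge assignments of the odd complex. Our functor $\mathcal Z$ is a simplified form of Daemi's plane Floer homology, which [SVZ] proposed as a substitute for Lee homology. Comparing two maps by untwisting a tangle is Bar-Natan's argument, and reducing the variants of a movie move to one another goes back to [CMW]. The even sign is fixed as in [Sa], and the filtration argument for the sweep-around move is modelled on [MWW].

The paper has five chapters. The first describes homology orientations, and the second constructs the complex and the maps. Theorems A and B are proved in the third and fourth. The last one explains why the extra structure is needed and lists what remains open.

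# 1. Cobordisms with homology orientations

All links lie in a fixed large ball in $\mathbb R^3$. Cobordisms are smooth, and isotopies fix their boundaries. In this chapter cobordisms need not be orientable.

## 1.1. Basic definitions

Fix an unknot $U$ outside the ball. Let $Y(L)$ be the double cover of $S^3$ branched along $L\sqcup U$. Let $W(F)$ be the double cover of $S^3\times I$ branched along $F\sqcup(U\times I)$. The part of the cover outside the ball is fixed once and for all, so isotopies lift uniquely. We orient $S^3\times I$ so that for an oriented cobordism $F\colon L_0\to L_1$
$$\operatorname{sig}W(F)=\operatorname{sig}L_0-\operatorname{sig}L_1,\tag{1}$$
where the negative Hopf link has signature $+1$ (see [KT]).

Cohomology is real unless stated otherwise. For a cobordism $W\colon Y_0\to Y_1$ choose a maximal non-negative subspace $H^+(W)$ of the image of $H^2(W,\partial W)\to H^2(W)$. Its dimension is $b^+(W)$. Such subspaces form a contractible family, so an orientation of one orients all. Put
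$$r_W\colon H^1(W)\to H^+(W)\oplus H^1(Y_1),\qquad \alpha\mapsto(0,\alpha|_{Y_1}).$$

**Definition 1.1.** A *homology orientation* of $F$ is an orientation of the line
$$\det r_W=\det(\ker r_W)\otimes\det(\operatorname{coker}r_W)^*,\qquad W=W(F).$$

Isotopies carry homology orientations along. If $r_W$ is invertible, there is a canonical one.

We recall how they are composed (compare [KM, §3.4] and [Sc, §8.2]). Let $W''$ be glued from $W\colon Y_0\to Y_1$ and $W'\colon Y_1\to Y_2$. The Mayer–Vietoris sequence shows that the map $(\alpha,\alpha')\mapsto\alpha|_{Y_1}-\alpha'|_{Y_1}$ has kernel $H^1(W'')$. Its cokernel $N$ is an isotropic subspace of $H^2(W'')$. As $H^+(W'')$ we can take the classes that restrict into $H^+(W)$ and $H^+(W')$, so that
$$0\to N\to H^+(W'')\to H^+(W)\oplus H^+(W')\to0\tag{2}$$
is exact. Consider the operator
$$(\alpha,\alpha')\longmapsto\big(r_W\alpha-(0,\alpha'|_{Y_1}),\ r_{W'}\alpha'\big).$$
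It is triangular, so its determinant line is the product of $\det r_W$ and $\det r_{W'}$. By (2) the same line is $\det r_{W''}$. This defines the composition. It is associative, because both bracketings of a triple composition are computed by one triangular operator with three blocks. Canonical orientations of cylinders are its units, and invertibility of $r_W$ is preserved by composition.

**Definition 1.2.** A cobordism is *rigid* if no isotopy from it to itself exchanges its homology orientations.

Hence homology orientations of isotopic rigid cobordisms correspond to each other independently of the isotopy.

## 1.2. A functor built from tori

Write $J(X)=H^1(X;\mathbb R/\mathbb Z)$ and put $\mathcal Z(L)=H^*(J(Y(L));\mathbb Z)$. This group is free. If $H_1(Y(L);\mathbb Z)$ is free, then $\mathcal Z(L)$ is its exterior algebra.

Let $j_k\colon J(W)\to J(Y_k)$ be the restrictions. When $b^+(W)=0$, the differential of $j_1$ is $r_W$, so a homology orientation $\mu$ orients the map $j_1$. Define
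$$\mathcal Z(F,\mu)=(j_1)_!\,j_0^*\quad\text{if }b^+(W)=0,\qquad \mathcal Z(F,\mu)=0\quad\text{otherwise}.$$
Gysin maps are taken to be linear for right multiplication. Products of determinant lines are ordered so that Gysin maps compose.

**Lemma 1.3.** *$\mathcal Z$ is a functor, it is invariant under isotopies, and $\mathcal Z(F,-\mu)=-\mathcal Z(F,\mu)$.*

*Proof.* Only composition needs an argument. By (2) we may assume $b^+(W)=b^+(W')=0$. The group $J(W'')$ is the fibre product of $J(W)$ and $J(W')$ over $J(Y_1)$. If $N=0$, the two maps to $J(Y_1)$ are transverse, and the claim is the base change formula for Gysin maps. If $N\ne0$, a small translation makes their images disjoint, so the composite is zero. In this case $b^+(W'')>0$. ∎

We shall use four computations.

* **(Z1)** For a crossingless diagram, $\mathcal Z=\Lambda[x_1,\dots,x_n]$. Here $x_k$ is the lift of a path that rises vertically from the $k$-th circle, leaves the ball and ends on $U$. It is oriented upwards on a fixed sheet. An arc in the plane joining two circles lifts to the difference of their classes.
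* **(Z2)** A birth lifts to a 1-handle. It has invertible $r_W$ and induces the inclusion, up to sign. A death induces, up to sign, the contraction with the dual of the dying generator.
* **(Z3)** A band lifts to a 2-handle attached along the lift $\gamma$ of its core. Suppose that $H_1(Y_0;\mathbb Z)$ is free and $\gamma$ is primitive. Then $H_1(W)=H_1(Y_1)=H_1(Y_0)/\gamma$ over $\mathbb Z$, the map $r_W$ is invertible, and $\pm\mathcal Z$ is the quotient by $\gamma$. We call such a band a *merge*. The reversed cobordism, a *split*, induces $\pm\gamma\wedge(\cdot)$.
* **(Z4)** An oriented band from the unknot to the negative Hopf link has invertible $r_W$. Indeed, it lifts to a single 2-handle, which is negative definite by (1).

Call a cobordism *planar* if it lies in $\mathbb R^2\times I$. On planar cobordisms $\mathcal Z$ agrees up to sign with the projective functor of [ORS]. In particular it vanishes on those with a closed component.

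**Corollary 1.4.** *If $r_{W(F)}$ is invertible or $\mathcal Z(F,\mu)\neq0$, then $F$ is rigid.* ∎

## 1.3. Tangles and transport

Let $\Delta$ be a disk in the plane and $B\subset\partial\Delta$ a finite set. An *environment* is a tangle $E$ outside $\Delta\times\mathbb R$ with endpoints $B$. A crossingless environment is a *closure*. A homology orientation of a tangle cobordism $F$ *in the environment $E$* is one of $F\cup(E\times I)$.

Let $G\colon E\to E'$ be a cobordism of environments. For every tangle $T$ in $\Delta$ choose a homology orientation $\nu_T$ of $(T\times I)\cup G$. Given $F\colon T\to T'$, the two orders of performing $F$ and $G$ are isotopic by an exchange of heights. Hence the equation
$$\nu_{T'}\circ\mu=\mu'\circ\nu_T$$
defines a bijection $\mu\mapsto\mu'$ between the homology orientations of $F$ in $E$ and in $E'$. It commutes with compositions and isotopies. Any composite of such bijections and their inverses is called a *transport*.

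Bands remove all crossings of an environment. Two closures are cobordant if their difference is trivial in the mod 2 homology of $\mathbb R^2\setminus\Delta$. Therefore any two environments are related by a transport, after adding a large circle to one of them if necessary. This circle affects none of our computations and will not be mentioned again. In particular, rigidity of a tangle cobordism can be checked in any environment.

# 2. Khovanov complex

We now build the complex so that its signs are dictated by homology orientations. Chronologies are not needed for this.

## 2.1. The category of planar cobordisms

Following the description of the generalised theory as a pullback [PS], put
$$\mathcal R=\{(a,b)\in\mathbb Z[h,t]\times\mathbb Z:\ a(0,0)\equiv b \bmod 2\},\qquad \deg h=-2,\quad \deg t=-4.$$
The two coordinates are the *even* and the *odd part*. The subring of degree zero is $\Bbbk$, with $\pi=(1,-1)$. Its units are $\pm1$ and $\pm\pi$. We write $\rho=-\pi=(-1,1)$ for the nontrivial unit that the odd theory does not see.

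Let $\mathcal F_{ev}$ be the TQFT of the Frobenius algebra $\mathbb Z[h,t][x]/(x^2-hx-t)$. For a closed crossingless diagram $a$, both $\mathcal F_{ev}(a)$ and $\mathcal Z(a)$ have bases indexed by sets of circles. The two functors agree modulo $(2,h,t)$. Therefore
$$\mathcal F(S,\mu)=(\mathcal F_{ev}(S),\mathcal Z(S,\mu))$$
is a functor from planar cobordisms with homology orientations to free $\mathcal R$-modules.

**Definition 2.1.** The objects of the category $\mathcal C_E$ are formal sums of shifted crossingless tangles in $\Delta$. Morphisms are matrices of $\mathcal R$-linear combinations of pairs $(S,\mu)$, where $S$ is a planar cobordism of degree $\chi(S)-|B|/2$ and $\mu$ is its homology orientation in $E$. A combination is declared zero if $\mathcal F$ kills all its transports to closures.

Thus $(S,-\mu)=\pi(S,\mu)$, isotopic pairs are equal, and transports are isomorphisms of categories. For links we take $E=\emptyset$, and then $\mathcal F$ is defined on $\mathcal C_E$.

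**Lemma 2.2.** *Let $a,b$ be crossingless tangles, and let $D\colon a\to b$ be the planar cobordism all of whose components are disks. There are no nonzero morphisms $a\to b$ of degree greater than $\deg D$. Those of degree $\deg D$ form a free $\Bbbk$-module generated by $D$. In particular, tangles without circles admit no morphisms of positive degree.*

*Proof.* A closed component $C$ can be replaced by the scalar $(\mathcal F_{ev}(C),0)$. This scalar is zero for a sphere and has degree $\chi(C)\le 0$ otherwise. Among the surfaces without closed components, $D$ is up to isotopy the only one of maximal Euler characteristic.

For freeness, close $a$ with the mirror image of its arcs. Then $D$ consists of deaths, merges and births, and both parts of $\mathcal F(D)$ are nonzero. ∎

**Lemma 2.3.** *Let $O$ be a small circle next to an arc of $a$. The morphisms*
$$(\text{birth},\text{split})\colon a\oplus a\to a\sqcup O,\qquad(\text{merge},\text{death})\colon a\sqcup O\to a\oplus a$$
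*are isomorphisms, with appropriate shifts.*

*Proof.* Their composite on $a\oplus a$ is triangular, because a sphere is zero, and it has units on the diagonal. In every closure both objects give free modules of the same rank, so the one-sided inverses are two-sided. ∎

## 2.2. The construction of the complex

Let $T$ be an oriented diagram, or a partial smoothing of one in which the remaining crossings keep their signs. The oriented smoothing of a crossing $c$ is called *preferred*, and $T/c$ denotes $T$ with $c$ so smoothed. A band at $c$ gives a cobordism $p_c\colon T\to T/c$ if $c$ is positive, and $i_c\colon T/c\to T$ if $c$ is negative. Each crossing thus produces a chain of three pictures:
$$\text{positive crossing}\xrightarrow{\ p\ }\text{0-smoothing}\xrightarrow{\text{saddle}}\text{1-smoothing},$$
$$\text{0-smoothing}\xrightarrow{\text{saddle}}\text{1-smoothing}\xrightarrow{\ i\ }\text{negative crossing}.$$
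The product of these chains is a grid. It contains both the vertex $T$ and the cube of resolutions. A *frame* is a choice of homology orientations of its edges such that every square commutes under the exchange of heights.

**Lemma 2.4.** *Frames exist. Two frames differ by a unique function from the vertices to $\{\pm1\}$ that equals $1$ at $T$.*

*Proof.* Two directed paths with the same ends give cobordisms that differ only in the heights of their pieces, and the admissible heights form a convex set. Choose a homology orientation of the cobordism from the initial vertex to each vertex. Every edge then has a unique compatible orientation, and these form a frame. Two frames differ by a cocycle on a contractible complex. ∎

For a vertex $v$ of the cube let $N(v)$ be the set of crossings whose smoothing is not preferred. The complex $\mathrm{Kh}(T)$ over $\mathcal C_E$ has the term
$$T_v\{|v|+n_+-2n_-\}\otimes\Lambda^{\mathrm{top}}\mathbb Z^{N(v)}$$
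in degree $|v|-n_-$. An edge at $c$ acts by its saddle, oriented by the frame. On the second factor it acts by the product with $c$ if $c$ is positive, and by the contraction with $c$ if $c$ is negative.

We identify the complexes of two frames by multiplying by $\pi$ at the vertices where the function of Lemma 2.4 is $-1$. So the complex is defined up to a *canonical* isomorphism.

**Proposition 2.5.** *For a link diagram, $\mathcal F\,\mathrm{Kh}(T)$ at $h=t=0$ is the generalised Khovanov complex over $\Bbbk$. Its odd part is the complex of [ORS].*

*Proof.* The even part is the Khovanov complex. For the odd part put arrows at the crossings. Orient merges canonically, and orient a split so that it acts by $\gamma\wedge(\cdot)$, where $\gamma$ is the lift of the arrow. Our differential differs from these maps by an edge assignment. On faces with nonzero composites it satisfies the conditions of [ORS], because $d^2=0$.

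Each remaining face consists of two interlaced arcs on one circle. The arcs lift to a Hopf link $\gamma_1\cup\gamma_2$. Their handles give isotropic classes $e_1,e_2$ with $e_1\cdot e_2=\operatorname{lk}(\gamma_1,\gamma_2)$, up to a universal sign. By (2), the two paths around the face orient $H^+$ by $e_1$ and by $e_2$, respectively. They agree exactly when $e_1\cdot e_2>0$. The linking number depends only on the configuration of arrows in $S^2$, and it changes sign when one arrow is reversed. Hence it distinguishes the configurations X and Y, and our assignment is of type X or of type Y. The two types give isomorphic complexes [MW, Theorem 2].

Finally, the complex over $\Bbbk$ is the pullback of its two parts, and any pair of signs at a vertex is a unit of $\Bbbk$. ∎

A *basic move* is a planar isotopy, a birth, a death, a saddle away from the crossings, or one of the bands $p_c,i_c$. A basic move $m$ with a homology orientation $\mu$ induces a chain map $\Phi(m,\mu)$, as follows.

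* For a planar move, take a frame on the product of the grid with one more edge $m$, equal to $\mu$ over the vertex $T$. Apply $m$ at each vertex of the cube.
* For a band, take a frame equal to $\mu$ on the edge between $T$ and $T/c$. It restricts to a frame of $T/c$. Then $\Phi(i_c,\mu)$ is the inclusion of a face of the cube, and $\Phi(p_c,\mu)$ is the projection onto a face.

By Lemma 2.4 these maps do not depend on the frames. Distant basic moves commute exactly, when orientations are compared by the exchange of heights.

Let now $\Delta'\subset\Delta$ be a smaller disk, and let $A$ be a diagram in the annulus between them. The rule for planar moves gives a functor $a\mapsto\mathrm{Kh}(a\cup A)$ from $\mathcal C_{A\cup E}$ to complexes over $\mathcal C_E$. It is well defined, because at each resolution of $A$ it is a transport along the grid. Taking total complexes gives the *gluing functor* $\Gamma_A$, with $\Gamma_A\mathrm{Kh}(T)=\mathrm{Kh}(T\cup A)$. It preserves homotopies.

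Suppose that chain maps $\Phi(m,\mu)$ of homological degree zero are defined for a local move $m$ in every environment. Call this family *canonical* if every transport carries it to itself. Basic moves give canonical families.

**Lemma 2.6.** *A canonical family commutes on the chain level with all morphisms of planar cobordisms in a disjoint disk, with bands there, and with every canonical family there.*

*Proof.* By the definition of transport along a distant planar cobordism $(S,\nu)$, this cobordism intertwines $\Phi(m,\mu)$ with its transport. The transport is again a member of the family. The first claim follows by linearity, and the second by restricting to a face of the cube.

For the third, apply the first claim to the matrix entries of the other family. Its entries before and after $m$ correspond under transport along $m$, because it is canonical too. ∎

## 2.3. Reidemeister moves

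A *movie* is a sequence of basic and Reidemeister moves. Its map is the composite of the maps of its moves, for any factorisation of its homology orientation. Below we compare movies with isotopic surfaces, always with corresponding homology orientations, and we omit these from the notation.

We normalise the Reidemeister maps by the following conditions.

* **(N1)** For a negative kink, $\Phi(R_1)=\Phi(i\circ\text{birth})$. For a positive one, $\Phi(R_1^{-1})=\Phi(\text{death}\circ p)$. Here $R_1$ creates the kink.
* **(N2)** If $R_2$ creates a bigon, then $\Phi(p\circ R_2)=\Phi(i\circ S)$. Here $S$ is the identity for parallel strands. For antiparallel strands $S$ is the saddle between them, followed by the birth of the circle of the bigon.
* **(N3)** Let $R_3$ move the top strand over the crossing $c$ of the other two. Let $\tau$ be the movie that moves it over the preferred smoothing of $c$. Then $\Phi(R_3\circ i_c)=\Phi(i_c\circ\tau)$ or $\Phi(p_c\circ R_3)=\Phi(\tau\circ p_c)$, according to the sign of $c$.

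The movie $\tau$ is either a planar isotopy, or the removal of one bigon followed by the creation of another.

In each condition the two surfaces are isotopic. In (N1) both are traces of an isotopy. In (N2) both are a half-twisted band between parallel strands, or a band across the ribbon spanned by antiparallel ones. In (N3) both are the band at $c$, with a strand passing above it. These bands are merges or splits in suitable environments. So all the surfaces are rigid, and the conditions are unambiguous.

**Lemma 2.7.** *Conditions (N1) and (N2) define canonical families of homotopy equivalences. Their homotopy inverses, which we assign to the inverse moves, are canonical too.*

*Proof.* The complex of a kink is a split $a\to a\sqcup O$ or a merge $a\sqcup O\to a$. By Lemma 2.3 the maps in (N1) are homotopy equivalences.

Let $a$ be the tangle before $R_2$, and let $e$ be the other pair of arcs with the same ends. The complex of the bigon is
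$$e\to a\oplus(e\sqcup O)\to e.$$
Lemma 2.3 and two Gaussian eliminations reduce it to $a$. The resulting equivalence from $a$ has components $\mathrm{id}$ and $\text{birth}\circ\text{saddle}$, each multiplied by a unit. Exactly one of its unit multiples satisfies (N2).

In both cases any homotopy between such maps, or between their inverses, would consist of morphisms of positive degree between tangles without circles. By Lemma 2.2 the maps are therefore unique on the chain level. The conditions are preserved by transport, so the families are canonical. ∎

A *twist* is an annular diagram with one crossing, between two neighbouring strands.

**Lemma 2.8** (compare [BN, §8]). *If $A$ is a twist, then $\Gamma_A$ is an equivalence of homotopy categories.*

*Proof.* Compose $\Gamma_A$ on either side with the gluing functor of the opposite twist. By Lemma 2.6 the $R_2$ maps form a natural transformation from a transport to this composite. It is a homotopy equivalence on every crossingless tangle, and hence on every bounded complex. ∎

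**Lemma 2.9.** *There is a canonical family of homotopy equivalences satisfying (N3) and preserving the filtration given by the smoothing of $c$.*

*Proof.* The complexes before and after the move are cones of saddle maps
$$d\colon \mathrm{Kh}(T_0)\to\mathrm{Kh}(T_1),\qquad d'\colon \mathrm{Kh}(T'_0)\to\mathrm{Kh}(T'_1),$$
where the index is the smoothing of $c$. Moving the top strand gives equivalences $\tau_k\colon\mathrm{Kh}(T_k)\to\mathrm{Kh}(T'_k)$. They are determined on the chain level up to units, since the signs of crossings affect only the shifts. For the preferred smoothing the unit is fixed by (N3).

The two crossings of the top strand are twists. By Lemmas 2.2 and 2.8, each of $\tau_1d$ and $d'\tau_0$ freely generates the $\Bbbk$-module of homotopy classes of its degree. So they are homotopic for exactly one choice of the other unit. A homotopy $\eta$ completes $(\tau_0,\tau_1)$ to an equivalence of cones.

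It remains to show that $\eta$ is unique. Two choices differ by a chain map of homological degree $-1$. It is null-homotopic, because after untwisting both complexes are concentrated in a single degree. A null-homotopy is a morphism of positive degree from the vertex where both crossings of the top strand are 1-smoothed to the vertex where both are 0-smoothed. Neither vertex contains a circle, since closing up the triangle requires opposite smoothings of these two crossings. So the null-homotopy vanishes by Lemma 2.2.

The map is thus characterised on the chain level by conditions that transport preserves. ∎

# 3. The proof of functoriality

We use the theorem of Carter and Saito [CS], in the form and with the numbering of [BN, §8]. A generic isotopy of a cobordism changes its movie by planar isotopies, exchanges of distant moves, and the following local relations, with all orientations and crossing types.

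| Moves | Description |
|---|---|
| MM1–MM5 | a Reidemeister move followed by its inverse |
| MM6 | a strand passes the creation of a bigon |
| MM7 | two moves $R_1$ undone by one move $R_2$ |
| MM8 | a strand passes the creation of a kink |
| MM9 | two ways of creating a bigon next to a crossing |
| MM10 | four strands pass through a point |
| MM11 | a birth cancels a saddle |
| MM12, MM13 | two ways of combining $R_1$ with a birth, or with a saddle |
| MM14, MM15 | two ways of combining $R_2$ with a birth, or with a saddle |

The last five are also read backwards.

## 3.1. Units and tests

Write $m\doteq m'$ if, along some isotopy between the surfaces of the two movies, $\Phi(m)$ is homotopic to $\Phi(m')$ or to $\rho\,\Phi(m')$. This is an equivalence relation, preserved by composition, gluing and transport. For rigid surfaces the choice of the isotopy is irrelevant.

**Lemma 3.1.** *In each of the fifteen relations the surfaces are rigid, and $\Phi(m)\simeq u\,\Phi(m')$ for a unit $u\in\Bbbk$.*

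*Proof.* In MM11 the two sides are isotopic planar cobordisms, so they are equal in $\mathcal C_E$.

In the other relations, remove the Reidemeister moves at the beginning and the end of each side. What is left is an identity, a birth, a death or a saddle of crossingless tangles, made of disks and surrounded by twists. (In MM13 the twist is the only crossing, and in MM15 the twists are the crossings of the third strand.) By Lemmas 2.2 and 2.8, each side freely generates the $\Bbbk$-module of homotopy classes of its degree.

For rigidity, undo the twists in the environment and use the closure from the proof of Lemma 2.2, in which $\mathcal Z\neq0$. ∎

Our task is to show that $u\in\{1,\rho\}$. Call a movie $n$ a *test* if its surface is rigid and $\Phi(n)$ is homotopic neither to $-\Phi(n)$ nor to $\pi\Phi(n)$. Composing a test with Reidemeister moves gives a test.

**Lemma 3.2.** *Suppose that $m,m'$ have isotopic surfaces and $\Phi(m)\simeq u\Phi(m')$ for a unit $u$. If, possibly in a larger disk, there are movies $a,z$ such that $zma\doteq zm'a$ and $zma$ is a test, then $m\doteq m'$.*

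*Proof.* By rigidity, the two comparisons of $zma$ with $zm'a$ match the same homology orientations. Hence $\Phi(zma)$ is fixed up to homotopy by $u$ or by $\rho u$. This excludes $u=-1$ and $u=\pi$. ∎

## 3.2. Forests

An oriented link diagram is a *forest* if its Seifert graph has no cycles. The vertices of this graph are the Seifert circles, and its edges are the crossings. Let $\mathcal H(D)$ be the homology of the odd part of $\mathcal F\,\mathrm{Kh}(D)$.

**Lemma 3.3.** *For forests there are isomorphisms $\mathcal H(D)\cong\mathcal Z(D)$, equal to the identity for crossingless diagrams. They carry $\Phi(m,\mu)$ to $\mathcal Z(m,\mu)$ whenever $m$ is a basic move, a move $R_1$, or an antiparallel move $R_2$ between forests.*

*Proof.* Let $D^0$ be the oriented resolution of $D$, and let $D^-$ be $D$ with its positive crossings smoothed. Bands give cobordisms
$$D\xrightarrow{\ p\ }D^-\xleftarrow{\ i\ }D^0 .$$
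Put $V=\mathcal Z(D^0)$. Let $\gamma_c\in V$ be the difference of the two Seifert circles at $c$. The $\gamma_c$ are part of a basis of the generators, since $D$ is a forest. Let $\gamma_+$ be their product over the positive crossings.

The group at a vertex $v$ is $V/(\gamma_c:c\in N(v))$. Up to signs of edges, the complex is a tensor product of a fixed exterior algebra with two-term complexes, one for each crossing. For a positive crossing this is the quotient map $\Lambda[\gamma_c]\to\mathbb Z$. For a negative one it is the map $\mathbb Z\to\Lambda[\gamma_c]$, $1\mapsto\gamma_c$. All squares have nonzero composites, so the signs can be removed by rescaling the vertices. Therefore:

* $\Phi(i)\colon V\to\mathcal H(D^-)$ is onto, and its kernel is the ideal generated by the $\gamma_c$ with $c$ negative;
* $\Phi(p)\colon\mathcal H(D)\to\mathcal H(D^-)$ is injective, and its image is the image of $\gamma_+V$.

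By (Z3) the maps $\mathcal Z(i)$ and $\mathcal Z(p)$ have exactly the same properties. So there are unique isomorphisms $\mathcal H(D^-)\cong\mathcal Z(D^-)$ and $\mathcal H(D)\cong\mathcal Z(D)$ compatible with $i$ and $p$.

Both $\Phi$ and $\mathcal Z$ respect exchanges of distant basic moves. As $p$ is injective and $i$ is onto, the claim for a basic move reduces to crossingless diagrams, where it is the definition of $\mathcal F$. The claim for $R_1$ follows from (N1). For $R_2$ it follows from (N2), because $\mathcal Z(p_c)$ is injective. ∎

**Corollary 3.4.** *The relation $\doteq$ holds for MM7, MM12, MM13, and for MM9 with antiparallel strands.*

*Proof.* For MM7 close the strand. For MM12 take the empty closure. For MM13 and MM9, close separately the two arcs of the oriented resolution. All diagrams are then forests, and all moves are of the kinds listed in Lemma 3.3. So both sides induce the same map $\mathcal Z(F,\mu)$. It is nonzero, because $F$ is an isotopy, a birth, a death, a merge or a split. Hence the odd part of $u$ is $1$. ∎

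Let $\sigma,\sigma_1,\sigma_2$ denote positive generators of braid groups.

**Lemma 3.5.** *The following movies are tests:*

1. *a sequence of basic moves which in some closure passes through forests and has $\mathcal Z\ne0$;*
2. *the band at a crossing $c$ of a tangle that consists of $c$, disjoint arcs, and twists around them;*
3. *the sequences of bands $1\to\sigma^{-1}\to\sigma^{-2}$ and $\sigma\to1\to\sigma^{-1}$, and the three bands from $1$ to $\sigma_1^{-1}\sigma_2^{-1}\sigma_1^{-1}$.*

*Proof.* Part 1 follows from Lemma 3.3 and Corollary 1.4. In part 2 remove the twists by Lemma 2.8. The band is then a merge or a split of forests in a suitable closure.

In part 3 take the braid closure, after multiplying by $\sigma^{-1}$ in the second case. Each surface becomes a sequence of merges followed by a band from the unknot to the negative Hopf link. By (Z3) and (Z4) it has invertible $r_W$, so it is rigid.

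Before closing, each chain map is the identity on the preferred resolution. A homotopy contributing to this entry would be a morphism of positive degree between tangles without circles. So no nonzero element of $\Bbbk$ kills the homotopy class. ∎

Part 3 is where the orientation convention (1) is essential.

**Lemma 3.6.** *The relation $\doteq$ holds for MM9, and for MM15 read forwards.*

*Proof.* For MM9 it remains to treat parallel strands. Number the three crossings $1,2,3$ along the braid. We compare the creation of the pair $1,2$ with that of the pair $2,3$.

* For $\sigma^{-1}\to\sigma^{-1}\sigma\sigma^{-1}$, follow both movies by $p_2$ and precede them by the band $1\to\sigma^{-1}$. By (N2) we get $i_1i_3$ and $i_3i_1$, which agree.
* For $\sigma\to\sigma\sigma^{-1}\sigma$, follow both by $p_1p_3$. By (N2) both become $\sigma\to1\to\sigma^{-1}$.

In each case Lemmas 3.5 and 3.2 apply.

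In MM15 a strand $s$ lies between two antiparallel arcs $a,b$. Say that $s$ is parallel to $a$. One movie pushes $a$ across $s$, and the other pushes $b$ across $s$. Then both join $a$ and $b$ by a saddle. The final diagram has one positive and one negative crossing.

Follow both movies by $p$. By (N2) the first becomes the saddle between $s$ and $b$, followed by $i$. The second becomes the same saddle, the birth of a circle, a saddle joining this circle to $a$, and then $i$. The birth cancels the second saddle, so the results agree. When $a,s,b$ are closed separately, this movie consists of two merges of forests, so it is a test. ∎

## 3.3. Sliding a strand

Let $s$ be an embedded arc with fixed endpoints, lying above a diagram $T$. A generic isotopy of $s$ gives a movie of moves $R_2$ and $R_3$, which we call a *slide*.

**Proposition 3.7.**

1. *Any two slides between the same positions of $s$ are related by $\doteq$.*
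2. *Let $n$ be a basic or Reidemeister move of $T$, in a small disk $\delta$ missed by the initial and final positions of $s$. Then slides commute with $n$ up to $\doteq$.*

*Proof.* By (N3) and Lemma 2.6, the band at a crossing $c$ of $T$ intertwines every slide over $T$ with a slide over $T/c$.

The space of embedded arcs in a disk with given endpoints is contractible. A generic homotopy between two slides passes through four kinds of events:

* exchanges of distant moves;
* cancellations of inverse moves;
* the relation MM9;
* tangencies of $s$ with a strand at a crossing of $T$.

If $T$ is crossingless, part 1 follows from Lemmas 2.6, 2.7 and 3.6. Otherwise there are additional relations, namely MM5 and a form of MM6. Each is a loop of slides in a disk where $T$ is a single crossing $c$. The band at $c$ intertwines it with a loop of slides over a crossingless tangle, which is $\doteq\mathrm{id}$. This band is a test by Lemma 3.5, so part 1 follows.

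Part 2 is now known for bands. For the other moves, part 1 and Lemma 2.6 reduce it to a single passage of $s$ across $\delta$, in any direction we like. In a disk slightly larger than $\delta$, the crossings of $s$ are twists. So the two sides differ by a unit, exactly as in Lemma 3.1. We treat the moves in turn.

*A saddle.* Let $s$ pass parallel to the two arcs being joined. This is MM15 read forwards, which holds by Lemma 3.6.

*A birth or a death.* Enlarge the disk, add an arc next to the circle, and let $s$ pass over both. By part 1 and Lemma 2.6, the additional moves of $s$ do not change the odd part of the unit. Compose with the saddle that cancels the birth or the death. Slides commute with this saddle and with the composite, which is the identity. Now apply Lemma 3.2.

*The move $R_1$.* By (N1), this move or its inverse is a composition of basic moves.

*The move $R_2$.* By (N2), $p\circ R_2$ is a composition of basic moves, so it commutes with slides. So does $p$. This band is a test, because the other crossing of the bigon and the crossings of $s$ are twists. Apply Lemma 3.2.

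*The move $R_3$.* By (N3), its composite with the band at $c$ is a composition of that band with moves already treated. The band is a test, because all crossings other than $c$ are twists. Apply Lemma 3.2 once more. ∎

We could have normalised $R_3$ by moving the *bottom* strand under the crossing of the other two. Denote the resulting maps by $\Phi^b(R_3)$. Conditions (N1) and (N2) do not favour either strand. So the same proofs give Lemma 2.9 for $\Phi^b$, and Proposition 3.7 for $\Phi^b$ and an arc lying below $T$.

**Lemma 3.8.** *The map $\Phi^b(R_3)$ is homotopic to $\Phi(R_3)$ or to $\rho\,\Phi(R_3)$.*

*Proof.* The two maps differ by a unit, since the tangle consists of twists.

Both normalisations satisfy all variants of MM6. For $\Phi$ this is part 2 of Proposition 3.7 if the passing strand is on top, and part 1 otherwise. For $\Phi^b$ the argument is symmetric.

The type of an oriented move $R_3$ is given by the signs of its three crossings: top–middle, top–bottom and middle–bottom. The two moves $R_3$ in MM6 differ in the sign of the crossing of the two strands that form the bigon. Any type and any pair of strands occur in this way: prolong two sides of the triangle beyond the third side and let them cross again. Hence, modulo $\rho$, the unit is preserved when one sign is changed. It suffices to treat the move with three negative crossings,
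$$\sigma_1^{-1}\sigma_2^{-1}\sigma_1^{-1}\to\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}.$$

For this move $\tau$ is a planar isotopy in both normalisations. Precede the move by the three bands from the trivial braid. By (N3) and Lemma 2.6, both composites become the three bands from $1$ to $\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$. This is a test by Lemma 3.5, and the argument of Lemma 3.2 applies. ∎

## 3.4. The main theorem

Fix an oriented diagram $E$ as the environment. Let $\mathbf{Tang}_E$ be the category of oriented tangle diagrams and isotopy classes of oriented cobordisms with homology orientations. By §1.3 the choice of $E$ matters only through the side on which it passes $\Delta$. The precise form of Theorem A is as follows.

**Theorem 3.9.** *The assignment $T\mapsto\mathrm{Kh}(T)$ extends to a functor from $\mathbf{Tang}_E$ to the homotopy category of complexes over $\mathcal C_E$. It satisfies $\mathrm{Kh}(F,-\mu)=\pi\mathrm{Kh}(F,\mu)$ and commutes with the gluing functors $\Gamma_A$. On Reidemeister and Morse moves it agrees with $\Phi$ up to the factor $\rho$.*

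*Proof.* All our constructions are natural under planar isotopies, and distant moves commute by Lemma 2.6. The fifteen relations hold up to $\doteq$ for the following reasons.

* MM1–MM4 hold by definition, and MM11 holds in $\mathcal C_E$.
* MM7, MM12 and MM13 hold by Corollary 3.4, and MM9 by Lemma 3.6.
* MM5 and MM6 hold by Proposition 3.7.
* MM10 says that a slide of the top strand commutes with a move $R_3$ of the other three, so it holds by Proposition 3.7.
* MM8, MM14 and MM15, in both directions, say that a slide commutes with $R_1$, a birth or a death, and a saddle, respectively. The sliding strand is above or below the rest, so Proposition 3.7 and Lemma 3.8 apply.

The surfaces are rigid, so these relations hold along the given isotopy. This already proves the theorem for the odd part.

It remains to remove $\rho$. Close the tangles with $E$, take even parts, and put $h=1$, $t=0$. We use the following facts from [Sa, §§2–3].

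* The homology of a diagram $D$ has a basis of canonical classes, indexed by the orientations of $D$. Let $\alpha(D)$ be the class of the given orientation.
* For a Reidemeister or Morse move $D\to D'$, the coefficient of $\alpha(D')$ in the image of $\alpha(D)$ is $\pm1$.
* These coefficients multiply along a movie whose surface has no closed components.

The even parts of our maps agree up to sign with the maps used there. For Reidemeister moves this is because equivalences are unique up to a unit, by Lemmas 2.2 and 2.8.

Define $\mathrm{Kh}$ of a move to be $\Phi$ if the coefficient is $1$, and $\rho\Phi$ if it is $-1$. The two sides of each relation, including an exchange of distant moves, still differ by $1$ or $\rho$. Their surfaces have no closed components, so both now have coefficient $1$. Since the even part of $\rho$ is $-1$, the two sides are homotopic.

The factor chosen for a move depends only on the closed diagram, so it is compatible with gluing. ∎

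For links, apply $\mathcal F$ and Proposition 2.5 to obtain the generalised and the odd homology groups. Traces of isotopies have invertible $r_W$. So do concordances of knots, whose branched double covers are rational homology cobordisms. This gives the following.

**Corollary 3.10.** *Generalised and odd Khovanov homology are functors on the category of knots and concordances, with no additional structure. The motion group of an oriented link acts on its homology linearly, and not only projectively.* ∎

# 4. Cobordisms in $S^3\times I$

In this chapter we consider only the odd theory, so $\rho=1$. Let $\partial$ be the contraction of $\Lambda[x_1,\dots,x_n]$ with the functional $x_k\mapsto1$. Planar cobordisms commute with $\partial$ up to sign. Hence the kernels of $\partial$ form subcomplexes, which all our maps and homotopies preserve. For a nonempty link this is the *reduced* complex of [ORS], spanned by products of differences of circles. We keep the quantum grading of the unreduced complex.

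## 4.1. The deck transformation

For a nonempty link $L\subset\mathbb R^3$, let $\Sigma(L)$ be the double cover of $S^3$ branched along $L$, with a marked point over $\infty$. Put $\eta(L)=b_1(\Sigma(L))$.

**Definition 4.1.** The category $\mathbf{Link}(S^3)$ has nonempty oriented link diagrams as objects. A morphism is, up to isotopy and isomorphism, a triple consisting of:

* an oriented cobordism $F\subset S^3\times I$;
* its branched double cover $\Sigma(F)$, with the boundary identified with $\Sigma(L_0)\sqcup\Sigma(L_1)$ as a covering;
* a homology orientation of $\Sigma(F)$.

If $F$ misses $\infty\times I$, there is a distinguished identification, in which a lift of this arc joins the marked points. Passing from $\Sigma(F)$ to $W(F)$ adds the same line to each $H^1$ and does not change $H^+$. Hence their homology orientations correspond, compatibly with composition.

Let $\kappa$ be the cylinder whose ends are identified by the deck transformation, with its canonical homology orientation. Every morphism has the form $F$ or $\kappa F$ with $F\subset\mathbb R^3\times I$.

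The deck transformation acts by $-1$ on $H^1$ and $H^2$ of the covers, since these groups vanish for the base. So it acts on homology orientations by $(-1)^{\iota(F)}$, where $\iota(F)$ is minus the index of $r_{\Sigma(F)}$. Therefore
$$F\kappa=(-1)^{\iota(F)}\kappa F.\tag{3}$$
For $W=\Sigma(F)$ we have $2\iota=\chi(W)+\operatorname{sig}W+b_1(Y_1)-b_1(Y_0)$ and $\chi(W)=-\chi(F)$. Together with (1) this gives
$$2\iota(F)=-\chi(F)+\operatorname{sig}L_0-\operatorname{sig}L_1+\eta(L_1)-\eta(L_0).$$

Define an involution $P$ of the reduced complex by
$$P=(-1)^{(q+\operatorname{sig}L-\eta(L)-1)/2}\quad\text{in quantum degree }q.$$
A cobordism raises $q$ by $\chi(F)$, so
$$\Phi(F)P=(-1)^{\iota(F)}P\,\Phi(F).\tag{4}$$
For a crossingless diagram, $P$ acts by $(-1)^k$ on products of $k$ differences.

## 4.2. The sweep-around move

Present $L$ as the closure of a tangle $T$ with two endpoints. The *sweep-around move* $\mathrm{sw}$ carries the closing arc over $T$ and then back under $T$. It is a composition of moves $R_1$ and slides.

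A generic isotopy in $S^3\times I$ crosses $\infty\times I$ finitely many times. Up to isotopies in $\mathbb R^3\times I$, each crossing inserts or removes a sweep-around move [MWW].

In $S^3$ the sweep can be contracted outside a ball containing $T$. The contraction passes through $\infty$ once, and this changes the lift of $\infty\times I$. Thus $\mathrm{sw}=\kappa$ in $\mathbf{Link}(S^3)$. The contraction commutes with every cobordism $n$ inside $T$, so by (3) the exchange of heights gives
$$\mathrm{sw}\circ n=(-1)^{\iota(n)}\,n\circ\mathrm{sw}.\tag{5}$$

**Proposition 4.2.** *On the reduced odd complex, $\Phi(\mathrm{sw})\simeq P$.*

*Proof.* Suppose first that $T$ is a single arc. The sweep then consists of moves $R_1$, so by Lemma 3.3 it fixes $1$.

Next let $T$ be crossingless and oriented as the boundary of a checkerboard colouring. Then all planar cobordisms inside $T$ are oriented. The reduced group is spanned by the images of $1$ under cobordisms that start at a single arc and consist of births and $k$ tubes. Here a tube is a merge followed by the reversed split. Such an image is a product of $k$ differences, and the cobordism has $\iota=k$. So (5) and Theorem 3.9 give $\Phi(\mathrm{sw})=P$.

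Changing the orientations of circles changes the maps of $R_1$ and $R_2$ only by signs. So for any orientation $\Phi(\mathrm{sw})=\pm P$. The sign is $+$, by (5) applied to births.

Now let $T$ be arbitrary. Represent $\Phi(\mathrm{sw})$ by the chain map $\Psi$ that uses $\Phi(R_3)$ on the way over $T$ and $\Phi^b(R_3)$ on the way back. This is allowed by Lemma 3.8. Every factor of $\Psi$ preserves the filtration by the smoothings of the crossings of $T$. The first and last diagrams have no other crossings, and $\Psi$ has homological degree zero. Hence $\Psi$ is diagonal.

Up to sign, its entry at a vertex $v$ is the sweep-around map of $T_v$, so it equals $\pm P$. Both $\Psi$ and $P$ are chain maps, all edge maps are nonzero, and the cube is connected. Therefore $\Psi=\varepsilon P$ for one sign $\varepsilon$.

Let $n$ be the band at a crossing $c$ of $T$. By (N3), Lemma 2.6 and (5), the map $\Phi(n)$ intertwines $\Psi$ with a map of the same kind for $T/c$. This holds on the chain level, with the factor $(-1)^{\iota(n)}$. By (4) the same factor appears for $P$. As $\Phi(n)$ is a nonzero chain map, $T$ and $T/c$ have the same $\varepsilon$. Induction on the number of crossings gives $\varepsilon=1$. ∎

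**Theorem 4.3.** *The reduced odd Khovanov complex is a functor from $\mathbf{Link}(S^3)$ to the homotopy category. It sends $\kappa$ to $P$, and it agrees with the functor of Theorem 3.9 on cobordisms in $\mathbb R^3\times I$.*

*Proof.* Send $\kappa^eF$ to $P^e\Phi(F)$. By (3) and (4) this respects composition. By Theorem 3.9 it is invariant under isotopies that miss $\infty\times I$. A crossing of this arc exchanges $F_2\circ\mathrm{sw}\circ F_1$ and $F_2\circ\kappa\circ F_1$, and these have the same image by Proposition 4.2. ∎

This is Theorem B. In particular, a cobordism in $S^3\times I$ with no additional structure induces a map on reduced odd homology that is well defined up to a sign in each quantum degree.

# 5. Odds and ends

Homology orientations double the set of cobordisms. The following elementary observation shows that some such extension is unavoidable.

**Proposition 5.1.** *One cannot choose one of the two odd maps $\pm\mathrm{Kh}(F)$ for every link cobordism $F\subset\mathbb R^3\times I$ so as to obtain an isotopy-invariant functor. Hence no choice of units does so over $\Bbbk$.*

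*Proof.* Let $S$ be a planar isotopy that exchanges two equally oriented circles. Its map on $\Lambda[x,y]$ is $\varepsilon$ times the exchange of $x$ and $y$, for some sign $\varepsilon$.

Two births followed by $S$ are isotopic to the two births. Their image is $\pm1$, so $\varepsilon=1$. On the other hand, $S$ followed by two deaths is isotopic to the two deaths. These are nonzero on $x\wedge y$, which the exchange sends to $-x\wedge y$. So $\varepsilon=-1$, a contradiction. ∎

Our relations between planar cobordisms are those detected by $\mathcal F$, whereas [P1] imposes a list of local relations. This makes no difference for the homology groups considered here, but we have not compared the two categories.

**Problem 5.2.** Is $\mathcal C_E$ presented by the changes of chronologies and the relations $S$, $T$ and $4Tu$?

Orientations of surfaces were used to select the preferred smoothings, and Chapter 4 used a subcomplex that is specific to the odd theory. Two questions are therefore left open.

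**Problem 5.3.** Which structure fixes the signs for non-orientable cobordisms?

**Problem 5.4.** Does Theorem B have an analogue over $\Bbbk$?
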